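\documentclass[12pt, letterpaper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbf R}
\DeclareMathOperator{\id}{id}

\title{Triangulating definable Thom maps by cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shiota proved that a Thom $C^1$ map between closed sets, semialgebraic or definable in an o-minimal structure, can be triangulated even when it is not proper. We give a short proof, which does not use the proper case: the map is cut by boxes into pieces on which it is a cone.
\end{abstract}

\maketitle

\section{Introduction}

A {\it stratification} of a subset of a Euclidean space is a locally finite partition into $C^1$ submanifolds. Disjoint submanifolds $(S',S)$ satisfy {\it Whitney's condition} at $b\in S$ if, whenever $a_\nu\in S'$ and $b_\nu\in S$ tend to $b$ and both the spaces $T_{a_\nu}S'$ and the lines $\R(a_\nu-b_\nu)$ converge, the limit space contains the limit line. The limit space then contains $T_bS$ properly. A {\it Whitney stratification} is one in which this condition holds everywhere.

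Let $X\subset\R^m$ and $Y\subset\R^n$, and let $f:X\to Y$ be the restriction of a $C^1$ map defined near $X$. Suppose that $X$ and $Y$ have Whitney stratifications $\{X_i\}$ and $\{Y_j\}$ such that $f$ maps each $X_i$ submersively into some $Y_j$. For $x\in X_i$ put $V_x=\ker d(f|_{X_i})_x$. Then $f$ is a {\it Thom $C^1$ map} if
$$
x_\nu\to x\ \text{in}\ X\quad\text{and}\quad V_{x_\nu}\to L\qquad\text{imply}\qquad V_x\subset L.
$$
Thom $C^\infty$ maps are defined likewise. Thom conjectured that proper Thom maps are triangulable. Hardt \cite{H} triangulated proper light subanalytic maps, Teissier \cite{T} gave a partial answer to the conjecture, and Shiota settled it.

\begin{thm}[Shiota \cite{S2}]\label{proper}
Up to homeomorphisms of its source and target, a proper Thom $C^\infty$ map between closed subsets of Euclidean spaces is a piecewise linear map of polyhedra.
\end{thm}

Non-proper Thom maps occur, for example, as quotient maps of group actions \cite{MS}. Fix an o-minimal structure on the real field, such as that of the semialgebraic sets. Call a Thom map {\it definable} if the map and the strata are definable and the strata are finite in number. For these maps Shiota removed the properness assumption. Our purpose is to give a simpler proof of his result.

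\begin{thm}[Shiota \cite{S3}]\label{main}
Let $f:X\to Y$ be a definable Thom $C^1$ map between closed definable sets $X\subset\R^m$ and $Y\subset\R^n$. There are a simplicial map $\varphi:K\to L$ of finite complexes and definable topological embeddings $\tau:X\to|K|$ and $\pi:Y\to|L|$, whose images are unions of open simplexes, such that $\varphi\circ\tau=\pi\circ f$.
\end{thm}

The proof in \cite{S3} compactifies $f$ and builds controlled tube systems for the compactification by several interlocking inductions. It then applies a $C^1$ generalization of Theorem \ref{proper}, for which it refers to the arguments of \cite{S2}. We use no controlled tube system and no earlier theorem on triangulating maps. We prove an isotopy lemma, using one tube at a time, and deduce that the map is a cone inside suitable small boxes. The triangulation is then obtained by repeated coning, so the map is simplicial by construction.

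Several ingredients are borrowed. Adding one point to each fiber, and refining the stratification of the target to obtain Whitney's condition along the added set, come from \cite{S3}. Proposition \ref{iso} is a variant of Thom's second isotopy lemma \cite{G}. Definable isotopy lemmas are due to Coste and Shiota \cite{CS} and Shiota \cite{S1}; we prove our own because our total spaces need not be Whitney stratified. Removing a tube and continuing with corners is a classical method (see \cite{V}). Lemma \ref{generic} is a multijet count of the usual kind, and Lemma \ref{boxes} refines Cousin's covering lemma \cite{C}. For cone structures of map germs and for complexes of cones, compare Fukuda \cite{F} and McCrory \cite{M}.

\section{Stratified families}

From now on sets and maps are definable and stratifications are finite. (Local charts and local extensions that serve only to check a pointwise condition need not be definable.) We write $I=[0,1]$. A partition is {\it compatible} with a set if each of its members lies in that set or misses it. For a triangulation this refers to the open simplexes. We use the following standard results; see \cite[Chapters 3, 4, 7--9]{D} for the first three and \cite[\S4]{DM} for the last two.

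\begin{itemize}
\item[(O1)] There is a cylindrical $C^1$ cell decomposition compatible with finitely many given sets and making given maps $C^1$ on each cell. We use the resulting dimension theory. In particular $\dim(\overline A-A)<\dim A$ for $A\ne\emptyset$, and the critical values of a $C^1$ map to $\R^j$ form a set of dimension $<j$.
\item[(O2)] A compact set has a triangulation compatible with finitely many given subsets. A closed subset of any set is a retract of an open neighborhood.
\item[(O3)] (Hardt) The target of a continuous map has a finite partition over each member of which the map is a product, compatibly with finitely many given subsets of the source.
\item[(O4)] A finite open cover of a $C^1$ manifold has a subordinate $C^1$ partition of unity.
\item[(O5)] For disjoint $C^1$ manifolds $S',S$, the points of $S$ where Whitney's condition fails form a set of dimension $<\dim S$.
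\end{itemize}

We also need three elementary remarks on neighborhoods.

(N1) An open neighborhood of $W\times\{y_0\}$ in $W\times P$ contains a set $\{|y-y_0|\le\epsilon(w)\}$ with $\epsilon$ positive and continuous: take half the distance from $(w,y_0)$ to the complement. If $W=(0,1]$, we can make $\epsilon$ strictly increasing with limit $0$ at $0$, by passing to $s\min_{[s,1]}\epsilon$.

(N2) Every open neighborhood of the graph of a continuous map from a $C^1$ manifold to a Grassmannian contains the graph of a $C^1$ map. Indeed, embed the Grassmannian in a Euclidean space and choose cells on which the map is $C^1$. Extend it from each cell to a $C^1$ map on a neighborhood where the error stays small, patch by (O4), and retract to the Grassmannian.

(N3) Let a $C^1$ map $\Phi$ of manifolds be a local diffeomorphism at each point of a set $\Lambda$, and preserve Euclidean distances on $\Lambda$. Then $\Phi$ is a diffeomorphism between open neighborhoods of $\Lambda$ and $\Phi(\Lambda)$. Indeed, let $\delta(z)$ be the largest radius $\le1$ of an open ball about $z\in\Lambda$ on which $\Phi$ is an open embedding with invertible differential. Take the union of the sets $\{x:|x-z|+|\Phi(x)-\Phi(z)|<\delta(z)/2\}$. If two of its points have the same image, both lie in the larger of the two balls concerned, so they coincide.

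\medskip
Call a stratification {\it graded} if a stratum meets the closure of another only when it has smaller dimension. Whitney stratifications are graded. Let $P$ have a graded stratification, and let $p:P\times\R^m\to P$ be the projection. For $E\subset P\times\R^m$ we write $E_y$ for a fiber and $E|_A$ for $E\cap p^{-1}(A)$. Suppose that $E$ is stratified and that $p$ maps each stratum $S$ submersively into a stratum of $P$. For $e\in S$ put $V_e=\ker d(p|_S)_e\subset\R^m$. We call $E$ a {\it family} over $P$ if
\begin{itemize}
\item[(T)] $e_\nu\to e$ in $E$ and $V_{e_\nu}\to L$ imply $V_e\subset L$;
\item[(W)] the strata over any one stratum of $P$ form a Whitney stratification.
\end{itemize}
These conditions are local on $E$. A nonempty family has a stratum that is closed in $E$: choose a stratum $T$ of $P$ of least dimension with $E|_T\ne\emptyset$, and a stratum of least dimension over $T$.

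A map $u=(u_1,\dots,u_k):E\to\R^k$ is $C^1$ if it has local $C^1$ extensions. It is {\it transverse} at $e$ if the differentials of those $u_i$ that vanish at $e$ are linearly independent on $V_e$. We write $u_J=(u_i)_{i\in J}$.

\begin{lem}\label{cut}
Let $E$ be a family over $P$ and $u:E\to\R^k$ a $C^1$ map.
\begin{itemize}
\item[(i)] Open subsets of $E$, unions of strata and the graph of $u$ are families over $P$. For a $C^1$ manifold $M$, $E\times M$ is a family over $P\times M$. If $A\subset P$ has a graded stratification compatible with the strata of $P$, then $E|_A$ is a family over $A$.
\item[(ii)] The points where $du|_{V_e}$ is onto form an open set. So do the points where $u$ is transverse.
\item[(iii)] If $u$ is everywhere transverse, dividing the strata according to the signs of the $u_i$ gives a family.
\end{itemize}
\end{lem}

\begin{proof}
Let $e_\nu\to e$ and $V_{e_\nu}\to L$, and suppose $du_J$ is onto on $V_e$. By (T) it is onto on $L$. Hence it is onto on $V_{e_\nu}$ for large $\nu$, and $V_{e_\nu}\cap\ker du_J\to L\cap\ker du_J$. A function that vanishes at all $e_\nu$ vanishes at $e$, so this proves (ii), and (T) in (iii). The new strata are manifolds on which $p$ is submersive, because $(p,u_J)$ is submersive on the old strata where $u_J=0$.

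The same limit argument applies to the full tangent spaces of a Whitney stratification, and a limit of secants of $\{u_J=0\}$ lies in $\ker du_J$. So Whitney's condition survives cutting by equations that are submersive on the strata. This gives (W) in (iii) and for $E|_A$. The rest is clear, since $C^1$ embeddings preserve Whitney's condition.
\end{proof}

\begin{lem}\label{tube}
Let $E$ be a family on which the first $k$ coordinates $(x_1,\dots,x_k)$ of $\R^m$ are transverse. Let $S$ be a closed stratum, lying over the stratum $T$. There are open sets $N\subset O$ of $T\times\R^m$ with $S\subset N$ and $E|_T\subset O$, a submersive $C^1$ retraction $q:N\to S$ with $p\circ q=p$, and a $C^1$ function $\rho\ge0$ on $O$ with zero set $S$, such that:
\begin{itemize}
\item[(1)] $q$ preserves the signs of $x_1,\dots,x_k$;
\item[(2)] if $e_\nu\in N$, $q(e_\nu)\to z\in S$ and $\rho(e_\nu)\to0$, then $e_\nu\to z$;
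\item[(3)] $d(q,\rho)$ maps $V_e$ onto $V_{q(e)}\times\R$ for all $e\in(E\cap N)-S$.
\end{itemize}
\end{lem}

\begin{proof}
For $z=(y,x)\in S$ let $D_z$ be the diagonal matrix with entries $x_1^2,\dots,x_k^2,1,\dots,1$. Transversality says that $\ker D_z\cap V_z^\perp=0$. Hence $\langle D_zv,v\rangle>0$ for nonzero $v\in V_z^\perp$, and $D_z$ maps $V_z^\perp$ isomorphically onto a complement of $V_z$. By (N2) some $C^1$ field of subspaces $L_z$ has the same property. By (N3) the map
$$
(z,v)\longmapsto z+(0,D_zv),\qquad z\in S,\ v\in L_z,
$$
identifies a neighborhood of the zero section with a neighborhood $N$ of $S$. Put $q=z$ and $\rho=|v|^2$. Then (2) is clear. For $i\le k$ the $i$th coordinate of the image is $x_i(1+x_iv_i)$, so (1) holds for small $N$.

Locally $N$ is an open part of $S\times\R^c$, with $q$ and $v$ the two projections. Consider a sequence in another stratum over $T$ that tends to $z\in S$. By (W), a limit of its tangent spaces contains $T_zS\times0$ and the corresponding limit of $(0,v/|v|)$. So, after shrinking $N$, the map $(q,\rho)$ is a submersion on each such stratum. As $p\circ q=p$, this gives (3). Finally let $O=N\cup((T\times\R^m)-\overline S)$, patch $\rho$ with the constant $1$ on $O-S$ by (O4), and shrink $N$ again.
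\end{proof}

Let $G\subset W\times I\times\R^m$ be proper over $W\times I$, with slices $G_t$ for $t\in I$. A {\it trivialization} of $G$ is a homeomorphism $h:G_0\times I\to G$ over $W\times I$, written $h_t:G_0\to G_t$, with $h_0=\id$. By properness it suffices that $h$ be continuous and bijective.

As in the covering homotopy theorem for bundles, two trivializations $h,h'$ can be {\it spliced} by a continuous function $\lambda:W\to I$. Over $w$ the splice is
$$
h'_t\circ(h'_{t'})^{-1}\circ h_{t'},\qquad t'=\min(t,\lambda(w)).
$$
It equals $h$ where $\lambda=1$ and $h'$ where $\lambda=0$. So $G$ has a trivialization as soon as it has one over each member of a finite open cover of $W$.

\begin{prop}\label{iso}
Let $E$ be a family over $P$ and $u:E\to\R^k$ a $C^1$ map, $k\ge0$. Let $g:W\times I\to P$ be continuous, with each $g(\{w\}\times I)$ contained in one stratum. Put
$$
F=\{e\in E:u_i(e)\ge0\ \text{for all }i\},\qquad G=\{(w,t,x):(g(w,t),x)\in F\}.
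$$
Suppose that $u$ is transverse at the points of $F$ over the image of $g$, and that $G$ is proper over $W\times I$. Then $G$ has a trivialization that preserves the strata of $E$ and the signs of the $u_i$.
\end{prop}

\begin{proof}
All trivializations below are to preserve strata and signs; splicing respects this. We use induction on the number of strata of $E$, the empty case being trivial. Delete the closed set where $u$ is not transverse, and pass to the graph of $u$. Then $u=(x_1,\dots,x_k)$, and Lemma \ref{tube} applies to a closed stratum $S$.

Let $H\subset G$ be the closed set corresponding to $S$. Its projection $W_0$ is closed in $W$, and $g(W_0\times I)\subset T$. Over $W-W_0$ the induction hypothesis applies to $E-S$. So we may assume $W_0\ne\emptyset$ and replace $W$ by any open neighborhood of $W_0$.

\smallskip
{\it Step 1: trivializing $H$.} For $a,a'\in W_0\times I$ let $\kappa_{a,a'}(x)$ be the $\R^m$-component of $q(g(a'),x)$. The map
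$$
(y',(y,x))\longmapsto(y,q(y',x))
$$
is defined near $\Lambda=\{y'=y\}$ in $T\times S$ and takes values in $T\times S$. It fixes $\Lambda$ pointwise and exchanges $y$ and $y'$, so its differential is invertible along $\Lambda$. By (N3), (1) and properness, $\kappa_{a,a'}$ is a sign-preserving homeomorphism of fibers $H_a\to H_{a'}$ for all $(a,a')$ in a neighborhood of the diagonal.

By (O3), decompose $W_0\times I$ into cells over which $H$, with its signs, is a product. Over a cell $W_1$ of $W_0$ these cells are graphs $0=\xi_0<\dots<\xi_l=1$ and the bands between them. The maps $\kappa_{(w,\xi_j(w)),(w,t)}$ make $H$ a product over a thin closed band about each graph, chosen by (N1). The remaining closed bands lie in cells. Composing from band to band trivializes $H$ over $W_1$.

Now let $r_1$ retract a small neighborhood of the locally closed set $W_1$ in $W_0$ onto $W_1$. The maps $\kappa_{(r_1(w),t),(w,t)}$ carry the trivialization to this neighborhood. Splicing gives a trivialization $\gamma$ of $H$ over $W_0$.

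\smallskip
{\it Step 2: three zones.} Shrink $W$ so that there is a retraction $r:W\to W_0$, and so that $\bar e=(g(r(w),t),x)$ lies in $O$ for each $e=(w,t,x)\in G$. Write $q(e)=q(\bar e)$, $\rho(e)=\rho(\bar e)$ and $V_e=V_{(g(w,t),x)}$. By (1) we may regard $q(e)$ as a point of $H_{(r(w),t)}$.

Say that $q$, or $(q,\rho)$, is {\it regular} at $e$ if $\bar e\in N$ and its differential in $x$ maps $V_e$ onto $V_{q(e)}$, respectively onto $V_{q(e)}\times\R$. Both conditions are open, as in Lemma \ref{cut}(ii). The first holds on $H=\{w\in W_0,\ \rho=0\}$. By properness and (N1), after shrinking $W$ there is a continuous $\epsilon:W\to(0,1]$ such that $q$ is regular on $\{\rho\le\epsilon\}$.

Let $\psi_0(w)$ be the largest value $\rho(e)\le\epsilon(w)$ at a point $e$ over $w$ where $(q,\rho)$ is not regular, or $0$ if there is none. By properness $\psi_0$ is upper semicontinuous, and by (3) it vanishes on $W_0$. With $\delta(w)$ the distance to $W_0$, put
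$$
\psi(w)=\delta(w)+\sup_{w'\in W}\Big(\psi_0(w')-\frac{|w-w'|}{\delta(w)}\Big)\quad\text{for }w\notin W_0,
$$
and $\psi=0$ on $W_0$. Only points with $|w-w'|\le\delta(w)$ affect the supremum, so $\psi$ is continuous on $W$. Also $\psi>\psi_0$ off $W_0$. Shrink $W$ so that $\psi<\epsilon/2$. Then $G-H$ is the union of the relatively closed sets
$$
G^{\rm in}=\{\rho\le\psi\}-H,\qquad G^{\rm mid}=\{\psi\le\rho\le\epsilon\}-H,\qquad G^{\rm out}=\{\rho\ge\epsilon\}.
$$
The first lies over $W-W_0$, and $(q,\rho)$ is regular on the second.

\smallskip
{\it Step 3: trivializing the zones.} Form the product family of $E-S$ over $P\times S\times\R$, with points $(y,z,s;x)$, and evaluate $q$ and $\rho$ at $(p(z),x)$. On the open set where $q$ is regular, the equation $q=z$ is transverse, in local fiber coordinates of $S\to T$. It therefore defines a family $E'$. On the open part of $E'$ where $(q,\rho)$ is regular, the equation $\rho=s$ defines a family $E''$. Both have fewer strata than $E$.

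We apply the induction hypothesis four times. In the first three, $z$ ranges over $H_{(r(w),0)}$ and $\gamma_t(z)$ is regarded as a point of $S$. By (1), the equation $q=\gamma_t(z)$ forces $u\ge0$ and fixes the signs. The parameter $s$ ranges over the positive numbers in $[\psi(w),\epsilon(w)]$. In each case properness follows from that of $G$.

\begin{itemize}
\item[(a)] Use $E'$, the function $s-\rho$, parameters $(w,z)$ with $w\notin W_0$, and the paths $t\mapsto(g(w,t),\gamma_t(z),\psi(w))$. This gives a trivialization $h^{\rm in}$ of $G^{\rm in}$ that preserves $\{\rho=\psi\}$ and satisfies
\begin{equation}\tag{$*$}
q\circ h_t=\gamma_t\circ q.
\end{equation}
\item[(b)] Use $E''$, parameters $(w,z,s)$, and the paths $t\mapsto(g(w,t),\gamma_t(z),s)$. This gives a trivialization $h^{\rm mid}$ of $G^{\rm mid}$ that preserves $\rho$ and satisfies $(*)$.
\item[(c)] Use $E''$, parameters $(w,z,s,t)$, and the paths
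$$
\theta\mapsto(g(w,t),\gamma_t(z),(1-\theta)s+\theta\epsilon(w)).
$$
This identifies each level $\{\rho=s\}$ of $G^{\rm mid}$ over $(w,t)$ with the level $\{\rho=\epsilon(w)\}$, continuously in all parameters and preserving $q$.
\item[(d)] Use the product family of $E-S$ over $P\times T\times\R$, with points $(y,y',s;x)$, restricted to $(y',x)\in O$. Take the functions $(u,\rho(y',x)-s)$ and the paths $t\mapsto(g(w,t),g(r(w),t),\epsilon(w))$. Transversality holds where $\rho=\epsilon$, because $d\rho\ne0$ on $V_e\cap\ker dq$, while by (1) $du_i=0$ on this space whenever $u_i(e)=0$. This gives a trivialization $h^{\rm out}$ of $G^{\rm out}$ that preserves $\{\rho=\epsilon\}$.
\end{itemize}

\smallskip
{\it Step 4: gluing.} Regard $G^{\rm mid}$ as having parameters $(w,s)$, where $s=\rho$. By (c), the restrictions of $h^{\rm in}$ to $\{\rho=\psi\}$ and of $h^{\rm out}$ to $\{\rho=\epsilon\}$ spread to trivializations of all levels of $G^{\rm mid}$. The first is defined over $W-W_0$ and satisfies $(*)$. Splice it with $h^{\rm mid}$ by $\lambda=\max(0,2-s/\psi(w))$. This function extends by zero, and vanishes near the parameters with $w\in W_0$. Then splice the second with the result by $\lambda=\max(0,2s/\epsilon(w)-1)$.

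The outcome agrees with $h^{\rm in}$ and $h^{\rm out}$ on the two boundary levels. Together they give a homeomorphism $h:(G_0-H_0)\times I\to G-H$. Where $\rho\le\epsilon/2$, it satisfies $(*)$ and $\rho\circ h_t\le\max(\rho,\psi)$. Both $\rho$ and $\psi$ tend to $0$ at $H$. So by (2), $h$ extends continuously by $\gamma$ on $H$.
\end{proof}

We shall prove Theorem \ref{main} by cutting the target into small cones, and the source over each of them into cones bounded by coordinate hyperplanes. Two things seem to obstruct this: the points at infinity, and the fact that hyperplanes chosen for one fiber may be tangent to another. In generic coordinates both give only finitely many bad points in each fiber. We make these points into strata with $V_e=0$, where (T) holds trivially.

\section{Proof of Theorem \ref{main}}

Apply semialgebraic $C^1$ embeddings to the two ambient spaces, and increase $m$ by one. We may then assume that $Y$ is bounded, and that $X$ is closed in the unit sphere of $\R^m$ minus a point $\infty$. Identify $X$ with $\{(f(x),x):x\in X\}$. Then $f=p|_X$, and $X$ is a family over $Y$. Since $X$ was closed, the set
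$$
\widehat X=X\cup(\overline Y\times\{\infty\})\subset\overline Y\times\R^m
$$
is compact. We shall triangulate $p:\widehat X\to\overline Y$. By a {\it triangulation} of a map of compact sets we mean triangulations of its source and target for which it is simplicial.

\begin{lem}\label{generic}
After a polynomial change of coordinates near the unit ball of $\R^m$, the following holds for every nonempty $J\subset\{1,\dots,m\}$, every $y$ and every $c\in\R^J$. There are only finitely many $e=(y,x)\in X$ such that $x_J=c$ and $dx_J|_{V_e}$ is not onto.
\end{lem}

\begin{proof}
Let $l=n+m+1$, and consider the space of polynomial maps $\phi:\R^m\to\R^m$ of degree $<2l$. Their $1$-jets at any $l$ distinct points can be prescribed independently. Fix $J$, put $j=|J|$, and fix strata $S_1,\dots,S_l$, not necessarily distinct, with fiber dimensions $k_1,\dots,k_l$.

The tuples $(y,c,x^1,\dots,x^l)$ with distinct $x^i$ and $(y,x^i)\in S_i$ form a set of dimension at most $n+j+\sum k_i$. For such a tuple, require for each $i$ that $\phi_J(x^i)=c$ and that $d\phi_J$ not be onto on $V_{(y,x^i)}$. The $i$th requirement has codimension $j+\max(k_i-j+1,0)\ge k_i+1$, and the requirements are independent. So the maps $\phi$ that meet them for some tuple have codimension at least $l-n-j>0$.

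There are finitely many choices of $J$ and of the strata. Take $\phi$ outside all the resulting sets, and so near the identity that it embeds a neighborhood of the ball.
\end{proof}

Fix these coordinates. For a finite set $C\subset\R$, the signs of the functions $x_i-c$ $(1\le i\le m,\ c\in C)$ divide $\widehat X-X$ and the strata of $X$ into finitely many sets. We call them the {\it $C$-pieces}.

\begin{lem}\label{strat}
Let $A\subset\overline Y$ be compact and $C\subset\R$ finite. Then $\widehat X|_A$ can be stratified as a family over $A$, compatibly with the $C$-pieces and with finitely many given subsets of $A$.
\end{lem}

\begin{proof}
Let $Z$ consist of $\widehat X-X$ and the points of $X$ where the functions $x_i-c$, taken together, are not transverse. By Lemmas \ref{cut} and \ref{generic}, $Z$ is closed and has finite fibers, and the $C$-pieces make $\widehat X-Z$ a family over $Y$.

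Let $d=\dim A$. Decompose $A$ into $C^1$ cells, compatibly with the $Y_j$ and the given subsets, so that over each cell $Z$ is a disjoint union of $C^1$ graphs, each in one $C$-piece. Over a $d$-cell $T$, mark the points of these graphs where Whitney's condition fails with respect to a stratum of $(\widehat X-Z)|_T$. Let $A'$ be the closure of the union of the projections of the marked points, the cells of dimension $<d$, and the sets $\overline T-T$. By (O1) and (O5), $\dim A'<d$. Take the sets $T-A'$ as strata, and repeat the construction on $A'$.

This gives a graded stratification of $A$. Over each of its strata, take as strata the graphs and the restricted strata of $\widehat X-Z$. At points outside the closed set $Z$, (T) and (W) hold by Lemma \ref{cut}. At points $e\in Z$, (W) holds by construction, and (T) holds because $V_e=0$.
\end{proof}

A {\it box} is a product of compact intervals of positive length. A {\it contraction} of a box $Q$ to a point $b$ is a continuous family of boxes $Q_s$, $0<s\le1$, such that $Q_1=Q$, $\bigcap Q_s=\{b\}$, and $Q_s$ lies in the interior of $Q_{s'}$ for $s<s'$.

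\begin{lem}\label{boxes}
Let $\Delta\subset\R^m$ be closed, of dimension $<m$. Assign to each $b\in\R^m$ an open neighborhood $U_b$; the assignment need not be definable. Call a box $Q$ good if it has a contraction $Q_s$ to a point $b$ such that $Q\subset U_b$ and no $Q_s$ has a vertex in $\Delta$.

Then every compact set is covered by finitely many good boxes with disjoint interiors. They can be chosen so that $C_1\times\dots\times C_m$ misses $\Delta$, where $C_i$ is the set of $i$th coordinates of all their vertices.
\end{lem}

\begin{proof}
We cover a cube $[-a,a]^m$ by induction on $m$, the case $m=0$ being trivial. For $t\in[-a,a]$ put
$$
\Delta_t=\big\{x\in\R^{m-1}:(x,t)\in\overline{\Delta-\{x_m=t\}}\big\}.
$$
This set is closed, and has dimension $<m-1$ by (O1). Choose neighborhoods $U'_x$ whose product with some interval about $t$ lies in $U_{(x,t)}$. Cover $[-a,a]^{m-1}$ by boxes $Q'$, with disjoint interiors, that are good for $\Delta_t$ and the $U'_x$.

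By (N1) there is a continuous, strictly increasing $\eta$ on $I$, with $\eta(0)=0$, such that $(v,t')\notin\Delta$ whenever $v$ is a vertex of some $Q'_s$ and $0<|t'-t|\le\eta(s)$. Hence, for some $\epsilon_t>0$, all boxes $Q'\times[t-\alpha,t+\beta]$ with $0<\alpha,\beta\le\epsilon_t$ are good: contract the last factor to $t$ in the ratio $\eta(s)/\eta(1)$.

Take a minimal finite cover of $[-a,a]$ by intervals $(t-\epsilon_t,t+\epsilon_t)$. Consecutive intervals have a common point strictly between their centers. Cutting at these points gives the required boxes.

Finally, a box close to a good box $Q$ is good. To see this, keep $Q_s$ for $s\le s_0$, with $s_0$ near $1$, and interpolate linearly from $Q_{s_0}$ to the new box. So we may cover a larger cube first and then move the elements of the $C_i$ slightly, preserving their order. As $\Delta$ is closed and nowhere dense, we can make their product miss it.
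\end{proof}

A compact set $B$ is a {\it cone}, with vertex $y_0\in B$ and compact base $\partial B$, if it is given a continuous map $I\times\partial B\to B$, $(s,y)\mapsto sy$, such that $1y=y$, $0y=y_0$, and $(0,1]\times\partial B$ is mapped bijectively onto $B-\{y_0\}$. The base may be empty. Multiplication by $s$ extends to $B$ by $s(s'y)=(ss')y$ and $sy_0=y_0$. In a stratified set, the cone is {\it stratified} if each ray $\{sy:0<s\le1\}$ lies in one stratum.

A triangulation of $\partial B$ gives the {\it cone triangulation} of $B$, in which multiplication by $s$ is the linear contraction to $y_0$. We shall extend triangulations only by successively attaching cones on subcomplexes. Each cone has a new vertex, so the result is always a simplicial complex.

\begin{lem}\label{cone}
Let $E$ be a family that is proper over $P$, and let $y_0\in P$. There are a neighborhood $U$ of $y_0$ and a finite set $C\subset\R$ with the following property.

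Let $B\subset U$ be a stratified cone with vertex $y_0$. Let $E|_{\partial B}\to\partial B$ be triangulated so that the functions $x_i-c$, $c\in C$, have constant sign on each open simplex. Then this triangulation extends, by attaching cones, to a triangulation of $E|_B\to B$ in which $B$ has the cone triangulation. If the given triangulation is compatible with a union of strata of $E$, so is the extension.
\end{lem}

\begin{proof}
We use induction on $\dim E_{y_0}$. If $E_{y_0}$ is empty, so are the nearby fibers, and there is nothing to prove.

Otherwise let $\Delta$ be the closure of the set of $c\in\R^m$ for which $(x_1-c_1,\dots,x_m-c_m)$ is not transverse at some point over $y_0$. For such $c$, some $c_J$ is a critical value of $x_J$ on the fiber of a stratum. So $\dim\Delta<m$ by (O1). Cover a neighborhood of $E_{y_0}$ by good boxes $Q$ as in Lemma \ref{boxes}, with $U_b=\R^m$.

The functions $x_i-c$, $c\in C_i$, taken together, are transverse over $y_0$. By properness there is an open neighborhood $U_1$ of $y_0$ over which they remain transverse and the boxes cover the fibers. Divide the strata over $U_1$ by their signs. Then
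$$
E'=E\cap\Big(U_1\times\bigcup\partial Q\Big)
$$
is a family, proper over $U_1$, and $\dim E'_{y_0}<\dim E_{y_0}$. Let $U'\subset U_1$ and $C'$ be given for $E'$ by induction, and put $C=C'\cup C_1\cup\dots\cup C_m$.

Consider one box $Q$, with its contraction $Q_s$ to $b$. No vertex of $Q_s$ lies in $\Delta$, so the $2m$ affine functions defining $Q_s$ are transverse over $y_0$. By properness and (N1) they are transverse over $\{|y-y_0|\le\eta(s)\}$, where $\eta$ is continuous and strictly increasing and $\eta(0)=0$. Choose $U\subset U'$ inside $\{|y-y_0|<\eta(1)\}$ for each of the finitely many boxes.

Now let $B\subset U$ be given, and fix $Q$. The function $\mu(s)=\max_{y\in B}|sy-y_0|$ is continuous and nondecreasing, with $\mu(0)=0$ and $\mu(1)<\eta(1)$. Reparametrize the contraction by the homeomorphism
$$
s\longmapsto\eta^{-1}\big(\mu(s)+s(\eta(1)-\mu(1))\big)
$$
of $I$. Then the functions defining $Q_s$ are transverse over $sB$. Put
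$$
R_s=E\cap(sB\times Q_s),\qquad
\partial R_s=E\cap\big((s\,\partial B\times Q_s)\cup(sB\times\partial Q_s)\big).
$$
The sets $\partial R_s$, $0<s\le1$, partition $R_1-\{(y_0,b)\}$.

Regard a box $\prod[a_i,a'_i]$ as a point of $\R^{2m}$. Apply Proposition \ref{iso} to the product family over $P\times\R^{2m}$, the functions $x_i-a_i$ and $a'_i-x_i$, the parameters $(y,s)\in B\times(0,1]$, and the paths
$$
t\longmapsto(s'y,Q_{s'}),\qquad s'=1-t+ts.
$$
At $t=1$ we obtain homeomorphisms $h_s:R_1\to R_s$, continuous in $s$. They cover $y\mapsto sy$, preserve strata, and map $\partial R_1$ onto $\partial R_s$. Composing with $h_1^{-1}$, we may assume $h_1=\id$. If $R_1$ is nonempty, then so are all the compact sets $R_s$, and hence $(y_0,b)\in R_1$. In that case $se=h_s(e)$, for $e\in\partial R_1$, makes $R_1$ a stratified cone with vertex $(y_0,b)$ and base $\partial R_1$, and
\begin{equation}\tag{$**$}
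p(se)=s\,p(e).
\end{equation}

In the given triangulation $E'|_{\partial B}$ is a subcomplex. Extend over $E'|_B$ by induction. This triangulates $E|_{\partial B}\cup E'|_B\to B$. The intersection of this set with $R_1$ is $\partial R_1$. It is a subcomplex, by the choice of $C$ and because $E'\cap(U_1\times\partial Q)$ is a union of strata of $E'$.

Attach the nonempty cones $R_1$, one for each box. They cover $E|_B$ and meet one another only in their bases. The image of a simplex of $\partial R_1$ spans, together with $y_0$, a simplex of $B$. So $p$ is simplicial on $R_1$ by $(**)$. The assertion on compatibility holds on $E'|_B$ by induction, and then on each $R_1$ because its rays stay in strata.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove the following by induction on $\dim A$.

\smallskip
{\it For every compact $A\subset\overline Y$ and every finite $C\subset\R$, the map $\widehat X|_A\to A$ has a triangulation compatible with the $C$-pieces and with finitely many given subsets of $A$.}
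\smallskip

This is trivial for empty $A$. Otherwise stratify $E=\widehat X|_A$ by Lemma \ref{strat}. By (O2), take a triangulation $\chi:\Pi\to A$ compatible with the strata of $A$, where $\Pi$ is a polyhedron in some $\R^l$.

Let $b\in\Pi$, and let $Q$ be a box that has $b$ in its interior and meets only closed simplexes containing $b$. The segments issuing from $b$ make $B=\chi(\Pi\cap Q)$ a stratified cone, with vertex $\chi(b)$ and base $\chi(\Pi\cap\partial Q)$. If $Q$ is small enough, $B$ lies in the neighborhood given by Lemma \ref{cone} at $\chi(b)$. For $b\notin\Pi$, small boxes about $b$ miss $\Pi$. So Lemma \ref{boxes}, with $\Delta=\emptyset$, covers $A$ by finitely many such cones $B$, which meet only in their bases.

The union $A'$ of these bases is compact, and $\dim A'<\dim A$. Let $C'$ be the union of $C$ and the finite sets given by Lemma \ref{cone} at the vertices. By induction, triangulate $\widehat X|_{A'}\to A'$ compatibly with the $C'$-pieces, the bases $\partial B$ and the strata of $A$. Extend over each $B$ by Lemma \ref{cone}. The result is compatible with the $C$-pieces, since over $A$ these are unions of strata of $E$. It is compatible with the strata of $A$, and hence with the given subsets, since the cones $B$ are stratified. This completes the induction.

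Take $A=\overline Y$, $C=\emptyset$ and the subset $Y$. We obtain a simplicial map $\varphi:K\to L$ of finite complexes, and definable homeomorphisms $\widehat X\to|K|$ and $\overline Y\to|L|$ that carry $p$ to $\varphi$ and carry $X$ and $Y$ to unions of open simplexes. Their restrictions to $X$ and $Y$ are the required $\tau$ and $\pi$.
\end{proof}

\end{document}
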